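\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\title[Einstein metrics on compact Lie groups]{Non-naturally reductive Einstein metrics\\ on compact Lie groups of small and of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Einstein metrics, compact Lie groups, naturally reductive metrics, regular graphs}
\subjclass[2020]{Primary 53C25; Secondary 53C30, 17B20.}

\begin{document}

\begin{abstract}
We construct left-invariant Einstein metrics on $Sp(2)$ and $SU(4)$ which are not naturally reductive. Together with earlier work, this shows that every compact simple Lie group of dimension at least $10$ has such a metric. We also prove that each of $SO(N)$, $SU(N)$ and $Sp(N)$ has at least $N^{(1/4-o(1))N}$ pairwise non-homothetic metrics of this kind.
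\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric is Einstein if its Ricci tensor $r$ is a constant multiple of the metric. We call this multiple the Einstein constant and denote it by $e$. For the general existence theory on compact homogeneous spaces we refer to \cite{Bo}, \cite{BWZ}.

D'Atri and Ziller \cite{DZ} classified the naturally reductive left-invariant metrics on compact simple Lie groups and found many Einstein metrics among them. They asked whether there are other left-invariant Einstein metrics. Mori \cite{Mo} found the first ones, on $SU(n)$ for $n\ge6$. Arvanitoyeorgos, Mori and Sakane \cite{AMS} then treated $SO(n)$ for $n\ge 11$, $Sp(n)$ for $n\ge3$, $E_6$, $E_7$ and $E_8$. The group $F_4$ was added by Chen and Liang \cite{CL}, and $G_2$ by Chrysikos and Sakane \cite{CS}. Arvanitoyeorgos, Sakane and Statha added $SO(n)$ for $n\ge7$ in \cite{ASS1} and $SU(5)$ in \cite{ASS2}. In rank at least two, this leaves the Lie algebras
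\[
\fr{su}(3),\qquad \fr{sp}(2)\cong\fr{so}(5),\qquad \fr{su}(4)\cong\fr{so}(6).
\]
Gibbons, L\"u and Pope \cite{GLP} list four Einstein metrics on $SO(5)$, but all four are naturally reductive.

A second question is how many non-naturally reductive Einstein metrics a given group has. After the work of Yan and Deng \cite{YD}, the lower bound $2[\frac{N-1}3]$ was proved for $Sp(N)$ in \cite{CC}, and $2([\frac{N-1}3]-2)$ for $SO(N)$ in \cite{CCD}. The more recent families on $SO(N)$ and $SU(N)$ in \cite{ASS3}, \cite{ASS4} are indexed by decompositions $N=k_1+(p-1)k$, of which there are $O(N\log N)$. We know of no lower bound that grows faster than this.

In the present work we address both questions. On $SO(5)$ and $SO(6)$ we use metrics invariant under the product of $SO(3)$ and a finite group. These families were suggested by counting critical points of the scalar curvature in the spirit of \cite{Bo}, \cite{BWZ}. The proofs, however, are elementary and can be checked by hand.

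In large rank we associate to a regular graph a subgroup $K$ of $SO(N)$, with one factor $Sp(1)$ for each vertex and one summand $\R^4$ of $\R^N$ for each edge. We start from the large $N$ limit of the Einstein metrics that Jensen \cite{Je} and D'Atri and Ziller \cite{DZ} obtain from Grassmannians. We shrink this metric along $K$ by a factor of order $N$, and correct it to an Einstein metric by a fixed point argument. The graph can be recovered from the result.

Our main results are the following.

\begin{theorem}\label{main1}
The groups $Sp(2)$ and $SU(4)$ admit left-invariant Einstein metrics which are not naturally reductive. Consequently, so does every compact simple Lie group which is not locally isomorphic to $SU(2)$ or $SU(3)$.
\end{theorem}

\begin{theorem}\label{main2}
Let $\varepsilon>0$. For all sufficiently large $N$, each of the groups $SO(N)$, $SU(N)$ and $Sp(N)$ admits at least $N^{(1/4-\varepsilon)N}$ pairwise non-homothetic left-invariant Einstein metrics which are not naturally reductive.
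\end{theorem}

On $SU(2)$ every Einstein metric has constant curvature, so $SU(3)$ is the only undecided case. We do not settle it (see Remark \ref{su3}). Nor do we decide whether the number of left-invariant Einstein metrics on a given group is finite up to homothety.

\section{The Ricci tensor of a left-invariant metric}

Let $G$ be a compact connected simple Lie group with Lie algebra $\fr g$, and let $B$ be the negative of the Killing form. Norms, transposes and orthogonality refer to $B$ unless another inner product is specified. We write a left-invariant metric as
\[
\langle X,Y\rangle=B(H^{-1}X,Y),
\]
where $H$ is a positive definite symmetric operator on $\fr g$, and we speak of the metric $H$. For a symmetric operator $S$ put
\[
\fr i(S)=\{X\in\fr g\mid [\ad X,S]=0\}.
\]

\begin{theorem}[D'Atri--Ziller \cite{DZ}]\label{DZ}
A left-invariant metric on $G$ is naturally reductive if and only if it has the form
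\[
x\,B|_{\fr l^\perp}+A_0|_{\fr l_0}+u_1B|_{\fr l_1}+\dots+u_pB|_{\fr l_p}.
\]
Here $\fr l$ is the Lie algebra of a closed subgroup, $\fr l_0$ is its center, $\fr l_1,\dots,\fr l_p$ are its simple ideals, $A_0$ is any inner product on $\fr l_0$, and $x,u_1,\dots,u_p>0$.
\end{theorem}

\begin{lemma}\label{crit}
Let $H$ be naturally reductive. Then

{\em(1)} at most one eigenspace of $H$ fails to be a subalgebra;

{\em(2)} $H$ is scalar on $\fr i(H)^\perp$.
\end{lemma}

\begin{proof}
An eigenspace for an eigenvalue other than $1/x$ is a sum of simple ideals of $\fr l$ and a subspace of $\fr l_0$. This gives (1). The inclusion $\fr l\subset\fr i(H)$ gives (2).
\end{proof}

The next lemma is a standard consequence of the theorem of Ochiai and Takahashi \cite{OT}. That theorem states that, for a left-invariant metric on $G$, the identity component of the isometry group consists of products of left and right translations.

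\begin{lemma}\label{isom}
If two non-scalar operators $H_1,H_2$ define isometric metrics, then $H_2=\varphi H_1\varphi^{-1}$ for an automorphism $\varphi$ of $\fr g$.
\end{lemma}

\begin{proof}
The isometry algebra of $H_j$ is $\fr g\oplus\fr i(H_j)$ with $\fr i(H_j)\ne\fr g$. So the first summand is its only ideal isomorphic to $\fr g$. An isometry from $H_1$ to $H_2$ which fixes the identity therefore normalizes the group of left translations. Hence it is an automorphism of $G$.
\end{proof}

Let $\{X_\alpha\}$ be orthonormal for $\langle\ ,\ \rangle$. By \cite[7.38, 7.39]{Be},
\begin{align}
r(X,X)&=\frac12B(X,X)-\frac12\sum_\alpha\langle[X,X_\alpha],[X,X_\alpha]\rangle+\frac14\sum_{\alpha,\beta}\langle[X_\alpha,X_\beta],X\rangle^2,\label{ric}\\
4\scal&=2\tr H-\sum_{\alpha,\beta}\langle[X_\alpha,X_\beta],[X_\alpha,X_\beta]\rangle.\label{scal}
\end{align}
Let $\Gamma$ be a compact group of automorphisms of $\fr g$. A $\Gamma$-invariant metric is Einstein if and only if it is a critical point of $\scal$ among the $\Gamma$-invariant metrics with the same $\det H$. Indeed, the gradient of $\scal$ on all metrics with fixed $\det H$ is, up to sign, the traceless Ricci tensor \cite[4.23]{Be}, and this tensor is $\Gamma$-invariant.

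Suppose that $\fr g=\bigoplus\fr w_k$ is a sum of pairwise inequivalent irreducible $\Gamma$-modules of dimensions $d_k$. Put $[kij]=\sum B([e_\alpha,e_\beta],e_\gamma)^2$, where $e_\alpha,e_\beta,e_\gamma$ run through orthonormal bases of $\fr w_i,\fr w_j,\fr w_k$. These numbers are symmetric in $i,j,k$, and $\sum_{i,j}[kij]=d_k$. The Ricci eigenvalues of the metric $\sum x_kB|_{\fr w_k}$ are then (see \cite{PS}, \cite{AMS})
\begin{equation}\label{diag}
r_k=\frac1{4d_k}\sum_{i,j}[kij]\,\frac{x_k^2-(x_i-x_j)^2}{x_ix_jx_k}.
\end{equation}

In large rank we need a form of \eqref{ric} that is suited to estimates. For symmetric operators $S,T$ define $S*T$ by
\[
B((S*T)X,Y)=\tr\big((\ad X)^t\,S\,(\ad Y)\,T\big).
\]
If $\{e_\alpha\}$ is an orthonormal basis with $Te_\alpha=t_\alpha e_\alpha$, then
\begin{equation}\label{star}
S*T=\sum_\alpha t_\alpha(\ad e_\alpha)^t\,S\,(\ad e_\alpha).
\end{equation}
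This product is bilinear, commutative and compatible with automorphisms. We have $1*1=1$, and $S*T\ge0$ when $S,T\ge0$. For a subspace $\fr p$ with orthonormal basis $\{e_\alpha\}$ we put $C_{\fr p}=-\sum(\ad e_\alpha)^2$.

\begin{lemma}\label{op}
Let $H$ be a metric and let $D=H^{-1}*H-1$.

{\em(1)} $H$ is Einstein with constant $\mu/4$ if and only if
\[
H*H-2HDH-\mu H=0.
\]

{\em(2)} $D$ vanishes on $\fr i(H)$.

{\em(3)} Let $P$ be the orthogonal projection onto a subspace $\fr p$. If $T=PTP$, then $\|S*T\|\le\|S\|\,\|T\|\,\|C_{\fr p}\|$. If $\fr p\subset\fr i(S)$, then $S*P=C_{\fr p}S$.
\end{lemma}

\begin{proof}
Formula \eqref{ric} says that $4r(X,X)=B\big((H^{-1}(H*H)H^{-1}-2D)X,X\big)$, which gives (1). If $\ad X$ commutes with $H$, then
\[
\tr((\ad X)^tH^{-1}(\ad Y)H)=\tr((\ad X)^t\ad Y)=B(X,Y)
\]
for all $Y$, which gives (2). Part (3) follows from \eqref{star}.
\end{proof}

\section{Einstein metrics on the Lie group $SO(5)$}

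Let $E_{ab}\in\fr{so}(5)$ be the matrix with $1$ in position $(b,a)$ and $-1$ in position $(a,b)$. Let $W$ be a vector space with basis $f_0,f_1,f_2$, and let $X_1,X_2,X_3$ be the standard basis of $\R^3$. We identify $\fr{so}(5)$ with $(\R^3\otimes W)\oplus\R Z$ by
\[
X_i\otimes f_0=E_{jl},\qquad X_i\otimes f_1=E_{i4},\qquad X_i\otimes f_2=E_{i5},\qquad Z=E_{45},
\]
where $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. These ten vectors are orthogonal and have squared length $6$. The brackets are
\[
[X_i\otimes f,X_j\otimes f']=(X_i\times X_j)\otimes(f\circ f')+\delta_{ij}\,\omega(f,f')Z,\qquad [Z,X_i\otimes f]=X_i\otimes Jf.
\]
Here $\circ$ is the commutative product with unit $f_0$ for which $f_1\circ f_1=f_2\circ f_2=f_0$ and $f_1\circ f_2=0$. The form $\omega$ is skew, with $\omega(f_1,f_2)=1$ and $\omega(f_0,\cdot)=0$. Finally $Jf_0=0$, $Jf_1=f_2$ and $Jf_2=-f_1$.

Let $\Gamma\subset O(5)$ be generated by the upper left $SO(3)$ and $\diag(1,1,1,1,-1)$. The $\Gamma$-invariant metrics $H$ are exactly those which act on $Z$ by a scalar $\zeta>0$ and on $W$ by a matrix
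\begin{equation}\label{H5}
\begin{pmatrix}h&b&0\\ b&c&0\\0&0&k\end{pmatrix},\qquad c,k>0,\quad \Delta=hc-b^2>0.
\end{equation}
For $b=0$ this is the first family studied in \cite[Section 3]{GLP}. We look for solutions with $b>0$.

\begin{lemma}\label{scal5}
The scalar curvature of the metric \eqref{H5} is given by
\[
4\scal=2h+4c+6k+2\zeta-\frac{c(h-c)^2+ck^2+hk\zeta}{\Delta}-\frac{ck}\zeta-\frac{c\zeta}k.
\]
\end{lemma}

\begin{proof}
Give $W$ the inner product whose Gram matrix is the inverse of \eqref{H5}, and denote its norm by $|\cdot|_W$. An orthonormal basis is
\[
v_0=\sqrt{\Delta/c}\,f_0,\qquad v_1=(bf_0+cf_1)/\sqrt c,\qquad v_2=\sqrt k\,f_2.
\]
By the bracket relations, the sum in \eqref{scal} equals
\[
\sum_{\alpha,\beta}|v_\alpha\circ v_\beta|_W^2+\frac{\omega(v_1,v_2)^2}{\zeta}+\zeta\sum_\alpha|Jv_\alpha|_W^2 .
\]
The last two terms are $ck/\zeta$ and $\zeta(c/k+kh/\Delta)$. For the first we use $v_0\circ v_\alpha=\sqrt{\Delta/c}\,v_\alpha$ and
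\[
v_1\circ v_1=\frac{2b}{\sqrt c}\,v_1+\frac{c^2-b^2}{c}f_0,\qquad v_1\circ v_2=\frac b{\sqrt c}\,v_2,\qquad v_2\circ v_2=kf_0.
\]
Since $|f_0|_W^2=c/\Delta$ and $b^2=hc-\Delta$, the first term is
\[
\frac{5\Delta+6b^2}c+\frac{(c^2-b^2)^2}{c\Delta}+\frac{ck^2}\Delta=4h+2c+\frac{c(h-c)^2+ck^2}\Delta .
\]
The claim follows from \eqref{scal} and $\tr H=3(h+c+k)+\zeta$.
\end{proof}

Where $b>0$ we may use $h,c,\Delta,k,\zeta$ as coordinates, and $\det H=\Delta^3k^3\zeta$. Thus $H$ is Einstein if and only if, for some $\mu$, the five partial derivatives of $4\scal-\mu\log(\Delta^3k^3\zeta)$ vanish. After differentiating we normalize $c=1$ and write $h=1+d$, $\zeta=sk$. The five equations, in the order of the coordinates, become
\begin{align}
\Delta&=d+sk^2/2,\label{e1}\\
(4-s-1/s)\Delta&=d^2-2d+k^2,\label{e2}\\
3\mu\Delta&=d^2+k^2+sk^2(1+d),\label{e3}\\
3\mu\Delta&=(6k+s-1/s)\Delta-2k^2-sk^2(1+d),\label{e4}\\
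\mu\Delta&=(2sk-s+1/s)\Delta-sk^2(1+d).\label{e5}
\end{align}
We define $\Delta$ by \eqref{e1} and $\mu$ by \eqref{e3}. Then \eqref{e4} and \eqref{e5} read
\begin{align}
d^2+3k^2+2sk^2(1+d)&=(6k+s-1/s)\Delta,\label{E1}\\
d^2+k^2+4sk^2(1+d)&=(6sk-3s+3/s)\Delta.\label{E2}
\end{align}
Put
\begin{gather*}
p=6-s-\frac1s,\qquad q=4+s+\frac3s,\\
\alpha=4s(2-s),\qquad\beta=(1-s)(1+s^2),\qquad\gamma=(1-s)^2(3-s).
\end{gather*}
We substitute \eqref{e1} into \eqref{e2}, and into the equation obtained by subtracting $s$ times \eqref{E1} from \eqref{E2}. This gives
\begin{align}
(1-s)(3-s)k^2&=2d(p-d),\label{A}\\
(\alpha d-\beta)k^2&=2(1-s)d(q-d).\label{Bq}
\end{align}
It remains to solve \eqref{E1}, \eqref{A} and \eqref{Bq} with $d,k,s>0$ and $b^2=1-sk^2/2>0$.

Let $\frac12\le s\le\frac23$. Then $\frac72\le p<q\le\frac{21}2$, $\alpha\ge3$ and $0<\beta,\gamma\le\frac58$. The concave quadratic polynomial
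\[
F_s(d)=(p-d)(\alpha d-\beta)-\gamma(q-d)
\]
satisfies $F_s(\frac52)\ge\frac{15}2-\frac58-5>0>F_s(p)$. So it has exactly one root $d=d(s)$ in $(\frac52,p)$, and this root depends continuously on $s$. Define $k=k(s)>0$ by \eqref{Bq}. Then \eqref{A} holds, because $F_s(d)=0$. Moreover
\[
sk^2=\frac{2s(1-s)(q-d)}{\alpha-\beta/d}\le\frac{\frac12\cdot8}{3-\frac14}<2,
\]
so $b^2>0$. The remaining equation \eqref{E1} is $\phi(s)=0$, where
\[
\phi(s)=\frac{d^2+3k^2+2sk^2(1+d)}{d+sk^2/2}-\Big(6k+s-\frac1s\Big).
\]

For $s=\frac12$ we have $F_s(d)=-(d-1)(3d-\frac{35}4)$. Hence $d=\frac{35}{12}$, $k^2=\frac{49}{18}$ and
\[
\phi(\tfrac12)=\tfrac{1010}{111}-7\sqrt2<0.
\]
For $s=\frac23$, the number $d$ is the larger root of $48d^2-194d+57$, so $3.7<d<3.75$. Then $k^2=18(\frac{55}6-d)/(96-\frac{13}d)$ lies between $1.05$ and $1.07$. Therefore
\[
\phi(\tfrac23)>\frac{13.69+3.15+6.58}{4.11}-\Big(6\cdot1.04-\frac56\Big)>0.
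\]
So $\phi$ vanishes somewhere in $(\frac12,\frac23)$, and we obtain an Einstein metric with $b>0$ and $h>c=1$. Approximately,
\[
(h,b,c,k,\zeta)\approx(4.52,\ 0.736,\ 1,\ 1.24,\ 0.740).
\]

Since $b\ne0$ and $h\ne c$, the upper left block of \eqref{H5} has two distinct eigenvalues, with eigenvectors of the form $f_0+\tau f_1$ and $\tau\ne0,\pm1$. For such $\tau$ the element
\[
(f_0+\tau f_1)\circ(f_0+\tau f_1)=(1+\tau^2)f_0+2\tau f_1
\]
is not a multiple of $f_0+\tau f_1$. Hence two eigenspaces of $H$ meet the subalgebra $\fr{so}(4)=\R^3\otimes(\R f_0+\R f_1)$ in subspaces that are not subalgebras. By Lemma \ref{crit}(1) we conclude:

\begin{proposition}\label{so5}
The groups with Lie algebra $\fr{so}(5)\cong\fr{sp}(2)$ admit a left-invariant Einstein metric which is not naturally reductive.
\end{proposition}

\section{Einstein metrics on the Lie group $SO(6)$}

Write $\R^6=\R^3\otimes\R^2$. Let $\sigma_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $\sigma_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $J=\sigma_1\sigma_2$. Let $\Gamma\subset O(6)$ be generated by $SO(3)\otimes1$, $1\otimes\sigma_1$ and $1\otimes\sigma_2$. If $S_0$ denotes the space of traceless symmetric $3\times3$ matrices, then $\fr{so}(6)$ is the sum of
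\begin{gather*}
\fr w_0=\fr{so}(3)\otimes1,\qquad\fr w_1=\fr{so}(3)\otimes\sigma_1,\qquad\fr w_2=\fr{so}(3)\otimes\sigma_2,\\
\fr w_3=S_0\otimes J,\qquad\fr w_4=\R(1\otimes J).
\end{gather*}
These are irreducible $\Gamma$-modules of dimensions $3,3,3,5,1$. They are pairwise inequivalent, since $1\otimes\sigma_1$ and $1\otimes\sigma_2$ act on the first three by different pairs of signs.

\begin{lemma}
Up to permutation of the indices, the non-zero numbers $[kij]$ are
\[
[000]=[011]=[022]=\frac38,\qquad[033]=\frac{15}8,\qquad[123]=\frac58,\qquad[124]=\frac12 .
\]
\end{lemma}

\begin{proof}
The algebra $\fr w_0$ preserves each $\fr w_i$ and commutes with $\fr w_4$. Also $[\fr w_i,\fr w_i]\subset\fr w_0$, $[\fr w_3,\fr w_4]=0$ and $[\fr w_1,\fr w_2]\subset\fr w_3\oplus\fr w_4$. So the numbers not listed vanish. For $X\in\fr w_0$, the traces of $(\ad X)^2$ on $\fr w_0,\dots,\fr w_3$ are in the ratio $1:1:1:5$. Together with $\sum_i[0ii]=3$ this gives the first four values. The last two follow from $2[033]+2[123]=5$ and $2[124]=1$.
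\end{proof}

Consider the metric
\[
tB|_{\fr w_0}+uB|_{\fr w_1}+vB|_{\fr w_2}+yB|_{\fr w_3}+zB|_{\fr w_4}.
\]
By \eqref{diag} its Ricci eigenvalues are
\begin{align*}
32r_0&=\frac1t+\frac t{u^2}+\frac t{v^2}+\frac{5t}{y^2},\\
32r_1&=\frac{2(2u-t)}{u^2}+\frac{10}3\,\frac{u^2-(v-y)^2}{uvy}+\frac83\,\frac{u^2-(v-z)^2}{uvz},\\
32r_3&=\frac{6(2y-t)}{y^2}+2\,\frac{y^2-(u-v)^2}{uvy},\\
32r_4&=8\,\frac{z^2-(u-v)^2}{uvz},
\end{align*}
and $r_2$ is obtained from $r_1$ by exchanging $u$ and $v$. We look for solutions with $u\ne v$. Normalize $u+v=1$, and put $p=uv$, $t=wp$ and $\rho=32pe$. Then
\[
16p(r_1-r_2)=(u-v)\Big(w+\frac{10}{3y}+\frac8{3z}-8\Big).
\]
Let $A=\frac{10}3y+\frac83z$. The equations $r_1=r_2$, $\frac12(r_1+r_2)=e$, $r_4=e$, $r_0=e$ and $r_3=e$ become, in this order,
\begin{align}
8&=w+\frac{10}{3y}+\frac8{3z},\label{s1}\\
\rho&=8-A-w(1-2p),\label{s2}\\
\rho&=8z-\frac{8(1-4p)}z,\label{s3}\\
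0&=F_1:=\rho-\frac1w-w(1-2p)-\frac{5wp^2}{y^2},\label{s4}\\
0&=F_2:=2y+\frac{20p-2}y-\frac{6wp^2}{y^2}-\rho.\label{s5}
\end{align}

Let $(w,z)$ range over the rectangle $[\frac13,\frac12]\times[\frac23,1]$. Equation \eqref{s1} determines $y$, and $\frac23\le y\le\frac{20}{21}$. Equations \eqref{s2} and \eqref{s3} then determine $\rho$ and $p$, with
\begin{equation}\label{p}
\Big(\frac{32}z-2w\Big)p=\frac{10}3\Big(\frac1y-y\Big)+\frac{32}3\Big(\frac1z-z\Big).
\end{equation}
So $F_1$ and $F_2$ are continuous functions on the rectangle. We claim that throughout the rectangle
\begin{equation}\label{bounds}
0<p<\frac14,\qquad\frac{108}{23}\le A<5,\qquad\frac52<\rho<3.14 .
\end{equation}

By \eqref{p} we have $p>0$ and
\[
(32-2wz)p\le\frac{25}9z+\frac{32}3(1-z^2)<8-\frac z4\le\frac{32-2wz}4 .
\]
The middle inequality holds at $z=\frac23$, and the gap increases with $z$. Hence $p<\frac14$. The Cauchy--Schwarz inequality and \eqref{s1} give $A\ge36/(8-w)\ge\frac{108}{23}$. For fixed $z$, the function $A$ increases with $w$. For $w=\frac12$ we have $y=20z/(45z-16)$, so $A$ is convex in $z$, with values $\frac{104}{21}$ and $\frac{144}{29}$ at the endpoints. Thus $A<5$. The bounds for $\rho$ now follow from \eqref{s2}, since $\frac16<w(1-2p)<\frac12$.

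We next examine the four sides of the rectangle, using \eqref{bounds}.

1) If $w=\frac13$, then $F_1<3.14-3-\frac16<0$.

2) If $w=\frac12$, then $F_1=5-A+2p-\frac52\,p^2/y^2>0$, because $p/y^2<\frac9{16}$.

3) If $z=\frac23$, then $y\ge\frac{10}{11}$, and $p>\frac5{27}$ by \eqref{p}. Hence
\[
F_2>2y+\frac{46}{27y}-\frac3{16}\cdot\frac{121}{100}-3.14>2\sqrt{\frac{92}{27}}-3.37>0.
\]

4) If $z=1$, then $p\le\frac{25}{9\cdot31}<\frac1{10}$ by \eqref{p}. Hence $F_2<2y-\rho<0$.

The Poincar\'e--Miranda theorem \cite{Ku} states that two continuous functions on a rectangle, with these signs on the two pairs of opposite sides, have a common zero. At such a zero $0<p<\frac14$, so there are real numbers $0<u<v<1$ with $u+v=1$ and $uv=p$. This gives an Einstein metric. Approximately,
\[
(t,u,v,y,z)\approx(0.060,\ 0.202,\ 0.798,\ 0.765,\ 0.815).
\]

We have $t=wuv<u<v$. So $\fr w_1$ and $\fr w_2$ lie in two different eigenspaces of $H$, and neither eigenspace contains $\fr w_0=[\fr w_1,\fr w_1]=[\fr w_2,\fr w_2]$. By Lemma \ref{crit}(1) we conclude:

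\begin{proposition}\label{so6}
The groups with Lie algebra $\fr{so}(6)\cong\fr{su}(4)$ admit a left-invariant Einstein metric which is not naturally reductive.
\end{proposition}

Propositions \ref{so5} and \ref{so6} give the first assertion of Theorem \ref{main1}. The second follows by combining them with the results of \cite{Mo}, \cite{AMS}, \cite{CL}, \cite{CS}, \cite{ASS1} and \cite{ASS2} stated in the introduction.

\begin{remark}\label{su3}
No construction of this kind can work on $SU(3)$. If $\fr i(H)\subset\fr{su}(3)$ is not abelian, it contains a conjugate of $\fr{su}(2)$ or of $\fr{so}(3)$. Under these subalgebras $\fr{su}(3)$ splits into inequivalent irreducible modules of dimensions $3,1,4$ and $3,5$ respectively. So $H$ has the form of Theorem \ref{DZ}, with $\fr l=\fr u(2)$ or $\fr l=\fr{so}(3)$. A non-naturally reductive Einstein metric on $SU(3)$ would therefore have abelian $\fr i(H)$.
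\end{remark}

\section{Decomposition associated to graphs}

From now on $G$ is $SO(N)$, $SU(N)$ or $Sp(N)$, and $\F$ is $\R$, $\mathbb C$ or $\mathbb H$ accordingly. Put $f=\dim_\R\F$. Then $B(X,Y)=-\kappa\operatorname{Re}\tr XY$, where $\kappa$ is $N-2$, $2N$ or $4N+4$ respectively. In each case $\kappa=fN+O(1)$.

We fix an integer $m\ge3$. The symbols $O(1)$ and $O(1/N)$ denote numbers, or operators in the operator norm, bounded with constants that depend only on $m$. We always take $N$ large in terms of $m$.

Let $\Lambda$ be the disjoint union of two simple $m$-regular graphs $\Lambda_1,\Lambda_2$, each with $n$ edges, where $0\le N-8n<8m^2$. Let $I_2$ be the set of edges of $\Lambda_2$. Let $I_1$ be the set of edges of $\Lambda_1$ together with $N-8n$ extra indices. Put $I=I_1\sqcup I_2$, and split the coordinates of $\R^N$ as
\[
\R^N=\bigoplus_{i\in I}E_i ,
\]
where $E_i=\R^4=\mathbb H$ for an edge and $E_i=\R$ for an extra index. Let $n_i=\dim E_i$. For $i\in I_s$ put $\omega_i=n_i/(2\sum_{l\in I_s}n_l)$. Each part $I_s$ has total weight $\frac12$, and
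\begin{equation}\label{weights}
\sum_{i\in I}\Big|\omega_i-\frac{fn_i}\kappa\Big|=O(1/N).
\end{equation}

Orient the edges arbitrarily, and let $K$ be a product of copies of $Sp(1)$, one for each vertex. For an edge $i$ from $v$ to $v'$, let $K$ act on $E_i$ by $x\mapsto q_vxq_{v'}^{-1}$. On the extra lines it acts trivially. This embeds the Lie algebra $\fr k=\bigoplus_v\fr k_v$ of $K$ in $\fr{so}(N)\subset\fr g$. Let $\Gamma$ be the compact group generated by the image of $K$ and the matrices $\diag(q_i1_{E_i})$ with $q_i\in\F$, $|q_i|=1$. It acts on $\fr g$ by conjugation and preserves $\fr k$.

Let $\fr d\subset\fr g$ be the space of block diagonal matrices. For $i\ne j$ let $\fr g_{ij}\subset\fr g$ be the space of matrices supported on the blocks $(i,j)$ and $(j,i)$. We call two distinct indices \emph{adjacent} if they are edges with a common vertex, and \emph{distant} otherwise. Then
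\[
\fr g=\fr n\oplus\bigoplus_{\{i,j\}\text{ distant}}\fr g_{ij},\qquad\text{where}\quad \fr n=\fr d\oplus\bigoplus_{\{i,j\}\text{ adjacent}}\fr g_{ij}\ \supset\ \fr k .
\]

\begin{lemma}\label{thin}
{\em(1)} A $\Gamma$-invariant symmetric operator preserves $\fr d$ and every $\fr g_{ij}$. It is scalar on $\fr g_{ij}$ when $i,j$ are distant.

{\em(2)} We have $0\le C_{\fr k}\le C_{\fr n}=O(1/N)$. On $\fr k$ the operator $C_{\fr k}$ is the scalar $c=2/(m\kappa)$.
\end{lemma}

\begin{proof}
(1) The matrices $\diag(\epsilon_i1_{E_i})$ with $\epsilon_i=\pm1$ act trivially on $\fr d$, and by the distinct characters $\epsilon_i\epsilon_j$ on the spaces $\fr g_{ij}$. Let $i,j$ be distant. Then $\fr g_{ij}\cong E_i\otimes E_j\otimes\F$. Disjoint sets of factors of $K$ act absolutely irreducibly on $E_i$ and $E_j$, and the unit scalars act irreducibly on $\F$. So $\fr g_{ij}$ is irreducible.

(2) Choose an orthonormal basis $\{e_\alpha\}$ of $\fr n$ adapted to the blocks. For $SU(N)$ we first add the center of $\fr u(N)$ to $\fr n$, which does not change $C_{\fr n}$. The matrix $\sum e_\alpha^*e_\alpha$ is block diagonal. Each of its blocks is a sum of $O(1)$ terms of norm at most $1/\kappa$. Hence
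\[
B(C_{\fr n}X,X)=\sum|[e_\alpha,X]|^2\le4\,\Big\|\sum e_\alpha^*e_\alpha\Big\|\,|X|^2=O(1/N)\,|X|^2 .
\]
Finally let $X\in\fr k_v$ be a unit imaginary quaternion. Then $B(C_{\fr k}X,X)=-\tr_{\fr k}(\ad X)^2=8$, while $B(X,X)=4m\kappa$.
\end{proof}

By a \emph{kernel} we mean a symmetric real function on $I\times I$, and we use the maximum norm on kernels. For a kernel $a$ with values in $[\frac12,4]$, let $\hat a$ be the operator equal to $a_{ij}$ on $\fr g_{ij}$ and to $1$ on $\fr d$. Put $\hat D=\hat a^{-1}*\hat a-1$. The operators $\hat a$, $\hat a*\hat a$ and $\hat D$ are $\Gamma$-invariant.

\begin{lemma}\label{kernel}
The operator $\hat D$ vanishes on $\fr d$. On each $\fr g_{ij}$ we have
\[
\hat a*\hat a=\sum_l\omega_l\,a_{il}a_{jl}+O(1/N),\qquad
\hat D=\frac12\sum_l\omega_l\frac{(a_{il}-a_{jl})^2}{a_{il}a_{jl}}+O(1/N).
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{op}(2), since $\fr d\subset\fr i(\hat a)$.

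Let $X\in\fr g_{ij}$ be a unit vector. Its block $x$ satisfies $2\kappa\operatorname{Re}\tr x^*x=1$. The operator $\ad X$ preserves $\fr d\oplus\fr g_{ij}$. For $l\ne i,j$ it maps $\fr g_{il}$ to $\fr g_{jl}$ and $\fr g_{jl}$ to $\fr g_{il}$, through multiplication by $x$ or $x^*$. It kills all other blocks. The trace of $-(\ad X)^2$ on each of $\fr g_{il}$ and $\fr g_{jl}$ is therefore $fn_l/(2\kappa)$. The total trace is $1$, so the trace on $\fr d\oplus\fr g_{ij}$ is $O(1/N)$. For two such kernels $a,a'$ we obtain, by \eqref{weights},
\[
B((\hat a*\hat a')X,X)=\frac12\sum_l\omega_l(a_{il}a'_{jl}+a_{jl}a'_{il})+O(1/N).
\]
The same computation applies with $\hat a^{-1}$ in place of $\hat a'$, and both formulas follow.
\end{proof}

\section{Einstein metrics associated to graphs}

Put $\mu=\frac53$. In view of Lemmas \ref{op} and \ref{kernel}, we first study the map on kernels
\[
\Psi(a)_{ij}=\sum_l\omega_l\Big(a_{il}a_{jl}-a_{ij}^2\frac{(a_{il}-a_{jl})^2}{a_{il}a_{jl}}\Big)-\mu a_{ij}.
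\]
Let $a^\circ_{ij}=3$ if $i,j$ lie in the same part $I_s$, and $a^\circ_{ij}=1$ otherwise. Let $L$ be the derivative of $\Psi$ at $a^\circ$.

\begin{lemma}\label{lin}
We have $\Psi(a^\circ)=0$, and $L$ is invertible. There is an absolute constant $C_0$ such that $\|L^{-1}\|\le C_0$ and
\[
\|\Psi(a^\circ+u)-Lu\|\le C_0\|u\|^2\qquad\text{for }\|u\|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
The equation $\Psi(a^\circ)=0$ amounts to $\frac12(9+1)=3\mu$ and $3-\frac43=\mu$. The quadratic estimate is Taylor's formula, since $\sum\omega_l=1$.

Given a kernel $u$, let $p_i$ be the weighted average of $u_{il}$ over the $l$ in the same part as $i$. Let $q_i$ be the weighted average over the other part. Differentiation gives
\[
(Lu)_{ij}=\begin{cases}
\frac32(p_i+p_j)+\frac12(q_i+q_j)-\frac53u_{ij}&\text{if }a^\circ_{ij}=3,\\[3pt]
\frac1{18}(p_i+p_j)+\frac{17}6(q_i+q_j)-\frac{13}3u_{ij}&\text{if }a^\circ_{ij}=1.
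\end{cases}
\]
Suppose that $\|Lu\|\le1$. Let $\bar p_s$ be the average of $p_i$ over $I_s$. Let $\bar q$ be the average of $q_i$ over either part; the two agree because $u$ is symmetric. The averages of $Lu$ over $I_1\times I_1$, $I_2\times I_2$ and $I_1\times I_2$ are
\[
\tfrac43\bar p_1+\bar q,\qquad\tfrac43\bar p_2+\bar q,\qquad\tfrac1{18}(\bar p_1+\bar p_2)+\tfrac43\bar q .
\]
This system has determinant $\frac{20}9$, so $\bar p_1,\bar p_2,\bar q$ are bounded by an absolute constant. Now fix $i$ and average $(Lu)_{ij}$ over $j$ in each part. Up to fixed linear combinations of $\bar p_1,\bar p_2,\bar q$, we get
\[
-\tfrac16p_i+\tfrac12q_i\qquad\text{and}\qquad\tfrac1{18}p_i-\tfrac32q_i .
\]
This system has determinant $\frac29$, so $p_i$ and $q_i$ are bounded by an absolute constant. The formula for $Lu$ then bounds $u_{ij}$.
\end{proof}

Let $P$ be the orthogonal projection onto $\fr k$, and put $C=C_{\fr k}$ and $\eta=\mu/c$. By Lemma \ref{thin}(2), $\eta$ is of exact order $N$ and $\eta C=O(1)$.

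\begin{proposition}\label{exist}
There is $N_0(m)$ such that, for $N\ge N_0(m)$ and every graph $\Lambda$ as above, $G$ has a $\Gamma$-invariant Einstein metric with constant $\mu/4$ of the form
\[
H=H_0+\eta P,\qquad H_0=O(1).
\]
On each $\fr g_{ij}$ with $i,j$ distant, $H$ is a scalar within $\frac1{20}$ of $a^\circ_{ij}$.
\end{proposition}

\begin{proof}
Let $0<\delta\le\frac1{20}$ be an absolute constant, to be chosen below. We write symmetric operators on $\fr n=\fr k\oplus(\fr n\cap\fr k^\perp)$ in block form
\[
T=\begin{pmatrix}T_1&T_2\\T_2^t&T_3\end{pmatrix}.
\]
Let $\mathcal X$ be the set of pairs $(a,T)$, where $a$ is a kernel, $T$ is a $\Gamma$-invariant symmetric operator on $\fr n$, and
\[
\|a-a^\circ\|\le\delta,\qquad\|T_1\|\le200,\qquad\|T_2\|\le6,\qquad\tfrac12\le T_3\le6 .
\]
This is a non-empty compact convex subset of a finite-dimensional vector space. All estimates below are uniform on $\mathcal X$.

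\smallskip
\emph{Step 1. The Einstein equation on $\mathcal X$.}
Given $(a,T)\in\mathcal X$, let $H_0$ equal $T$ on $\fr n$ and $a_{ij}$ on each distant $\fr g_{ij}$. Put $H=H_0+\eta P$. Let $M$ equal $0$ on $\fr k$, $T_3^{-1}$ on $\fr n\cap\fr k^\perp$, and $a_{ij}^{-1}$ on each distant $\fr g_{ij}$. For large $N$, block inversion shows that $H$ is positive definite and $H^{-1}=M+O(1/N)$. Direct multiplication gives
\begin{equation}\label{schur}
H_0-H_0MH_0=(T_1-T_2T_3^{-1}T_2^t)P .
\end{equation}

The operators $H_0-\hat a$ and $H^{-1}-\hat a^{-1}$ are $O(1)$ and are supported on $\fr n$. Also $\ad\fr k$ commutes with $H_0$, $P$ and $H$. Lemmas \ref{op}(3) and \ref{thin}(2) therefore give
\begin{align*}
H*H&=H_0*H_0+2\eta CH_0+\eta^2cP\\
&=\hat a*\hat a+2\eta CH_0+\mu\eta P+O(1/N),\\
D&=H^{-1}*H_0-1+\eta CH^{-1}\\
&=\hat D+\eta CM+O(1/N).
\end{align*}
By Lemma \ref{op}(2) we have $DP=PD=0$, so $HDH=H_0DH_0$ exactly.

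Let $R=H*H-2HDH-\mu H$. In $R$ the two terms $\mu\eta P$ cancel. We use \eqref{schur}, together with the facts that $C$ commutes with $H_0$ and that $\eta C=\mu$ on $\fr k$. This yields
\begin{equation}\label{R}
R=\hat a*\hat a-2H_0\hat DH_0-\mu H_0+2\mu(T_1-T_2T_3^{-1}T_2^t)P+O(1/N).
\end{equation}
The operator $R$ is $\Gamma$-invariant. Hence it preserves $\fr n$ and is a scalar $R_{ij}$ on each distant $\fr g_{ij}$. By \eqref{R} and Lemma \ref{kernel},
\begin{equation}\label{Rij}
R_{ij}=\Psi(a)_{ij}+O(1/N).
\end{equation}

\smallskip
\emph{Step 2. A map from $\mathcal X$ to itself.}
Define a kernel $\rho$ by $\rho_{ij}=R_{ij}$ for distant $i,j$, and $\rho_{ij}=\Psi(a)_{ij}$ for all other pairs. Put
\[
\tilde a=a-L^{-1}\rho,\qquad\tilde T=T+\mu^{-1}(R-2PRP)|_{\fr n}.
\]
The pair $(\tilde a,\tilde T)$ depends continuously on $(a,T)$, and $\tilde T$ is symmetric and $\Gamma$-invariant. By \eqref{Rij} and Lemma \ref{lin},
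\[
\|\tilde a-a^\circ\|\le C_0^2\delta^2+O(1/N).
\]

Adjacent indices $i,j$ lie in the same part, so $|a_{il}-a_{jl}|\le2\delta$ for all $l$. By Lemma \ref{kernel}, the restriction of $H_0\hat DH_0$ to $\fr n$ thus has norm at most $C_1\delta^2+O(1/N)$, with $C_1$ absolute. Let $S=\mu^{-1}(\hat a*\hat a)|_{\fr n}$. Since $0.95\le\hat a\le3.05$ and $*$ preserves positivity, we have $0.54\le S\le5.6$. By \eqref{R}, up to errors of norm at most $2C_1\delta^2+O(1/N)$,
\[
\tilde T_1=-S_1+2T_2T_3^{-1}T_2^t,\qquad\tilde T_2=S_2,\qquad\tilde T_3=S_3 .
\]
The right-hand sides satisfy the bounds that define $\mathcal X$ with a fixed margin. For the first one, note that its norm is at most $5.6+2\cdot36\cdot2<150$. We now choose $\delta$ small, and then $N_0(m)$ large. Then $(\tilde a,\tilde T)\in\mathcal X$ for all $(a,T)\in\mathcal X$.

\smallskip
\emph{Step 3. Conclusion.}
By Brouwer's theorem the map has a fixed point. There $\rho=0$, so $R$ vanishes on every distant $\fr g_{ij}$. Also $R-2PRP$ vanishes on $\fr n$. This operator differs from $R$ only in the sign of one block, so $R$ vanishes on $\fr n$. Hence $R=0$, and $H$ is Einstein by Lemma \ref{op}(1).
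\end{proof}

\begin{proposition}\label{distinct}
For $N$ large in terms of $m$, the metrics of Proposition \ref{exist} are not naturally reductive. If two of them are homothetic, then their graphs are isomorphic.
\end{proposition}

\begin{proof}
Since $\fr k\subset\fr i(H)$, we have $\fr i(H)=\fr k\oplus\fr i_0$, where $\fr i_0=\fr i(H)\cap\fr k^\perp$ is a $\fr k$-module. We claim that $[\fr k,\fr i_0]=0$.

Let $X\in\fr i_0$ and $Y\in\fr k$. Then $\eta[\ad X,P]=-[\ad X,H_0]$. As $[X,Y]$ is orthogonal to $\fr k$, we have $[\ad X,P]Y=[X,Y]$. Also $\|\ad X\|\le|X|$. Hence
\[
|[X,Y]|\le2\eta^{-1}\|H_0\|\,|X|\,|Y|=O(1/N)\,|X|\,|Y| .
\]
So $C_{\fr k_v}=O(1/N^2)$ on $\fr i_0$ for every vertex $v$. On the other hand, on an irreducible $\fr k_v$-module of spin $j>0$ this Casimir operator equals $\frac12j(j+1)c\ge\frac38c$, and $c$ is of exact order $1/N$. Thus $\fr k_v$ acts trivially on $\fr i_0$, which proves the claim.

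Let $i,j$ be distant edges. Then $\fr g_{ij}$ is orthogonal to $\fr k$ and has no non-zero $K$-fixed vector. By the claim it is orthogonal to $\fr i(H)$. The value of $H$ on $\fr g_{ij}$ is close to $3$ if both edges belong to $\Lambda_1$, and close to $1$ if they belong to different parts. By Lemma \ref{crit}(2), $H$ is not naturally reductive.

The operator $H$ preserves the centralizer of $\fr k$ in $\fr g$, which is orthogonal to $\fr k$. Hence $B(H\fr i_0,\fr k)=0$. So the compression of $H$ to $\fr i(H)$ preserves $\fr k$ and $\fr i_0$. Its eigenvalues are $\eta+O(1)$ on $\fr k$ and $O(1)$ on $\fr i_0$. Thus $\fr k$ is determined by $H$: it is the sum of the eigenspaces of this compression with eigenvalue greater than $\eta/2$.

Suppose that the metrics of two graphs $\Lambda,\Lambda'$ are homothetic. Their Einstein constants agree, so they are isometric. By Lemma \ref{isom} and the previous paragraph, an automorphism $\varphi$ of $\fr g$ maps $\fr k$ onto the algebra $\fr k'$ associated to $\Lambda'$. It induces a bijection between the simple ideals, that is, between the vertices. For $N>8$, the automorphism $\varphi$ is conjugation by an element of $O(N)$, $U(N)$ or $Sp(N)$, possibly composed with complex conjugation when $\F=\mathbb C$. So it extends to a ring automorphism of the $N\times N$ matrices over $\F$. Two distinct vertices $v,v'$ are joined by an edge if and only if the matrix product $XY$ is non-zero for some $X\in\fr k_v$ and $Y\in\fr k_{v'}$. Hence the bijection is an isomorphism of graphs.
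\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose $m\ge3$ with $1/(2m)<\varepsilon$, and let $w=[N/(8m^2)]$. Take $m$ left sets and $m$ right sets, each consisting of $w$ labelled vertices. Join every left set to every right set by a perfect matching. This produces $(w!)^{m^2}$ different simple $m$-regular graphs, each with $n=m^2w$ edges.

Choosing $\Lambda_1$ and $\Lambda_2$ independently in this way gives $(w!)^{2m^2}$ graphs $\Lambda$ on $4mw$ labelled vertices. They fall into at least $(w!)^{2m^2}/(4mw)!$ isomorphism classes. By Stirling's formula, the logarithm of this number is
\[
(2m^2-4m)\,w\log w+O(1)\,w=\Big(\frac14-\frac1{2m}\Big)N\log N+O(1)\,N .
\]
For large $N$ this exceeds $(\frac14-\varepsilon)N\log N$. Propositions \ref{exist} and \ref{distinct} complete the proof.
\end{proof}

\end{document}
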